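\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\Span}{\operatorname{Span}}

\title{\bf A short proof of the Representation Formula\\ in one hypercomplex variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ghiloni and Stoppato proved that every $(1,3)$-regular quaternionic function on a symmetric slice domain satisfies a Representation Formula and is induced by a harmonic stem function. We derive their theorem from the elementary fact that a harmonic function is determined by its Cauchy data on a hyperplane. The same argument applies to $T$-regular functions with any number of steps, over any alternative real $*$-algebra.
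\end{abstract}


\section{Introduction}

The purpose of this note is to simplify the proof of the main result of~\cite{GS1}. That result, Theorems 4.15 and 4.16 of the arXiv version, concerns a $(1,3)$-regular function $f$ on a $(1,3)$-symmetric $(1,3)$-slice domain. It recovers the values of $f$ on each circle $z+\beta\s^1$ from any two of them, and it describes the stem function of $f$.

The proof in~\cite{GS1} passes through a basis of regular polynomials, a family of adapted derivatives, a series expansion and an Identity Principle. The shortest earlier proof known to us is due to Xu and Sabadini~\cite[\S3]{XS1}, who obtain the Identity Principle from the identity theorem for monogenic functions instead. Their argument, written for Clifford algebras, is carried over to octonions in~\cite{XS2} and to alternative $*$-algebras in~\cite[\S2.4]{HSX}, a setting that includes $(1,3)$-regularity. Both proofs follow the scheme used for slice-regular functions in~\cite{CGSS}:
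\begin{itemize}
\item[(a)] prove an Identity Principle for the function class;
\item[(b)] define a new function by the right-hand side of the formula for two antipodal points, prove it regular by commuting the Cauchy-Riemann operator of each slice with the coefficients of the formula, and identify it with $f$ by (a).
\end{itemize}
The formula for two arbitrary points is deduced afterwards. The computation in (b) is needed because each slice has its own equation, whose solutions are not stable under left multiplication by constants.

Our proof omits both (a) and (b). The restrictions of $f$ to the various slices all solve \emph{the same} equation, Laplace's, whose solutions \emph{are} stable under left multiplication by constants. Thus, a left linear relation among these restrictions holds as soon as it holds for their Cauchy data on $\cc$. For the Cauchy data, the formula for two arbitrary points $z+\beta J,z+\beta K$ reduces to $J^2=K^2$. The only result we quote is Weyl's lemma.

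The individual ingredients are known. Lemma~\ref{lem:cauchy} is classical. Slice-wise harmonicity is recorded in~\cite{GS1,HSX}. Recovering a regular function from its restriction to a hyperplane is the idea behind the Cauchy-Kovalevskaya extensions of~\cite{XS1,HSX}. The expressions for the stem function come from slice-regular function theory~\cite{CGSS,GP}. Our contribution is to compare slices through the Laplace equation rather than through the Cauchy-Riemann equations.

Section~\ref{sec:harmonic} proves the uniqueness lemma and Section~\ref{sec:quaternions} proves the theorem of~\cite{GS1} in full. Section~\ref{sec:general} is a complement on general $T$-regular functions. It reproves, without polynomials or series expansions, the fact that they are induced by stem functions, established for associative algebras in~\cite[\S7.2]{GS2}. It requires neither associativity nor a domain that meets the mirror.


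\section{Cauchy data of harmonic functions}\label{sec:harmonic}

In this section, functions take values in a finite-dimensional real vector space. We use Weyl's lemma in the following form, see~\cite[\S4.4]{Hor}.

\begin{theorem}[Weyl's lemma]\label{thm:weyl}
If a continuous function $u$ on an open subset of $\rr^N$ satisfies $\Delta u=0$ in the sense of distributions, then $u$ is real analytic, whence harmonic in the classical sense.
\end{theorem}

\begin{definition}
Let $D\subseteq\rr^{N-1}\times\rr$ be open, with coordinates $(y,\beta)$, and set $D_0:=\{y:(y,0)\in D\}$. The \emph{Cauchy data} of a $\mathscr{C}^1$ function $u$ on $D$ are the pair of functions on $D_0$
\[[u]:=\big(u(\cdot,0),\ \partial_\beta u(\cdot,0)\big)\,.\]
\end{definition}

\begin{lemma}\label{lem:cauchy}
If $D$ is connected and $D_0\neq\emptyset$, then two harmonic functions on $D$ with the same Cauchy data coincide.
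\end{lemma}

\begin{proof}
Let $w$ be their difference and set $w_m:=\partial_\beta^mw(\cdot,0)$. We have $w_0=w_1=0$ and, by harmonicity, $w_{m+2}=-\Delta_yw_m$. Hence every $w_m$ vanishes on the open set $D_0$, along with its derivatives in $y$. The Taylor series of $w$ at any point of $D_0\times\{0\}$ is therefore zero. Since $w$ is real analytic and $D$ is connected, $w=0$.
\end{proof}


\section{$(1,3)$-regular quaternionic functions}\label{sec:quaternions}

\subsection{Foundational material}

We first recall the setting of~\cite{GS1}. Let $\s^1$ be the unit circle of the plane $j\rr+k\rr\subset\hh$. Each $J\in\s^1$ satisfies $J^2=-1$ and $Ji=-iJ$, and determines the hyperplane $\rr^3_J:=\Span(1,i,J)$. For $z=x_0+ix_1\in\cc$, we set
\[\debar:=\partial_{x_0}+i\partial_{x_1}\,,\qquad\partial:=\partial_{x_0}-i\partial_{x_1}\,.\]
Coefficients act by left multiplication, so that $\debar J=J\partial$ and $\partial J=J\debar$.

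Fix a set $D\subseteq\cc\times\rr$ preserved by $(z,\beta)\mapsto(z,-\beta)$ and consider the \emph{$(1,3)$-symmetric} set
\[\Omega=\Omega_D:=\{z+\beta J:(z,\beta)\in D,\ J\in\s^1\}\,.\]
Throughout the section, $\Omega$ is assumed to be a \emph{$(1,3)$-slice domain}: a connected open subset of $\hh$ that meets $\cc$ and whose slices $\Omega_J:=\Omega\cap\rr^3_J$ are connected. The linear isomorphism $(z,\beta)\mapsto z+\beta J$ maps $D$ onto $\Omega_J$. Hence $D$ is open and connected, and $D_0=\Omega\cap\cc\neq\emptyset$, so that Lemma~\ref{lem:cauchy} applies to $D$.

\begin{definition}
Given $f:\Omega\to\hh$ and $J\in\s^1$, define $u_J:D\to\hh$ by $u_J(z,\beta):=f(z+\beta J)$. The function $f$ is \emph{$(1,3)$-regular} if every $u_J$ is $\mathscr{C}^1$ and satisfies
\begin{equation}\label{eq:CR}
(\debar+J\partial_\beta)u_J=0\,.
\end{equation}
It is \emph{$(1,3)$-slice preserving} if, in addition, every $u_J$ takes values in $\rr^3_J$.
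\end{definition}

No continuity of $f$ across slices is assumed. The Representation Formula will only use the following consequence of regularity.

\begin{lemma}\label{lem:data}
Let $f:\Omega\to\hh$ be $(1,3)$-regular and let $g$ be its restriction to $\Omega\cap\cc$. For every $J\in\s^1$, the function $u_J$ is harmonic and $[u_J]=(g,\,J\debar g)$.
\end{lemma}

\begin{proof}
Since $(\partial-J\partial_\beta)(\debar+J\partial_\beta)=\Delta$, harmonicity follows from~\eqref{eq:CR} and Theorem~\ref{thm:weyl}. By definition, $u_J(\cdot,0)=g$. Multiplying~\eqref{eq:CR} by $J$ gives $\partial_\beta u_J=J\debar u_J$, which equals $J\debar g$ at $\beta=0$.
\end{proof}

\subsection{Representation formula}

\begin{theorem}[General Representation Formula]\label{thm:representation}
Let $f:\Omega\to\hh$ be $(1,3)$-regular. If $I,J,K\in\s^1$, $J\neq K$ and $(z,\beta)\in D$, then
\begin{equation}\label{eq:general}
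\begin{split}
f(z+\beta I)={}&(J-K)^{-1}\big(Jf(z+\beta J)-Kf(z+\beta K)\big)\\
&+I(J-K)^{-1}\big(f(z+\beta J)-f(z+\beta K)\big)\,.
\end{split}
\end{equation}
For $K=-J$, this reads
\begin{equation}\label{eq:antipodal}
f(z+\beta I)=\frac{1-IJ}{2}f(z+\beta J)+\frac{1+IJ}{2}f(z-\beta J)\,.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:data} and the equality $J^2=K^2$, the functions
\[F_\emptyset:=(J-K)^{-1}(Ju_J-Ku_K)\,,\qquad F_1:=(J-K)^{-1}(u_J-u_K)\]
are harmonic, with $[F_\emptyset]=(g,0)$ and $[F_1]=(0,\debar g)$. Thus, $F_\emptyset+IF_1$ is harmonic and
\[[F_\emptyset+IF_1]=(g,\,I\debar g)=[u_I]\,.\]
Lemma~\ref{lem:cauchy} yields $u_I=F_\emptyset+IF_1$, which is~\eqref{eq:general}.
\end{proof}

We now read off the rest of the result of~\cite{GS1}. In the terminology of that work, the first assertion below says that $f$ is \emph{strongly $(1,3)$-regular}, so that $\mathrm{Reg}_{(1,3)}(\Omega,\hh)=\mathcal{SR}(\Omega,\hh)$. The short verifications of (ii) and (iv) are essentially those of~\cite{GS1}.

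\begin{theorem}\label{thm:stem}
Let $f:\Omega\to\hh$ be $(1,3)$-regular. There is a unique pair of functions $F_\emptyset,F_1:D\to\hh$ such that
\begin{equation}\label{eq:stem}
f(z+\beta I)=F_\emptyset(z,\beta)+IF_1(z,\beta)\qquad\text{for all }(z,\beta)\in D,\ I\in\s^1\,.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $F_\emptyset$ is even in $\beta$, $F_1$ is odd in $\beta$, and both are harmonic and real analytic;
\item[(ii)] $\debar F_\emptyset-\partial_\beta F_1=0$ and $\partial_\beta F_\emptyset+\partial F_1=0$;
\item[(iii)] $f$ is real analytic in $\Omega$;
\item[(iv)] $f$ is $(1,3)$-slice preserving exactly when $F_\emptyset$ takes values in $\cc$ and $F_1$ in $\rr+j\rr+k\rr$.
\end{itemize}
\end{theorem}

\begin{proof}
For any $J\in\s^1$, formula~\eqref{eq:antipodal} gives~\eqref{eq:stem} with
\begin{equation}\label{eq:components}
F_\emptyset=\frac12(u_J+u_{-J})\,,\qquad F_1=\frac J2(u_{-J}-u_J)\,.
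\end{equation}
Conversely,~\eqref{eq:stem} for $I=\pm J$ forces~\eqref{eq:components}. Hence the pair is unique and~\eqref{eq:components} holds for every $J$.

(i) This follows from~\eqref{eq:components}, because $u_J$ is harmonic and $u_{-J}(z,\beta)=u_J(z,-\beta)$.

(ii) Substituting $u_{\pm j}=F_\emptyset\pm jF_1$ in~\eqref{eq:CR}, we get $(\debar F_\emptyset-\partial_\beta F_1)\pm j(\partial_\beta F_\emptyset+\partial F_1)=0$ for both signs.

(iii) Write $q:=jx_2+kx_3$. Where $q\neq0$, the function $f(z+q)=F_\emptyset(z,|q|)+\frac{q}{|q|}F_1(z,|q|)$ is real analytic. Now let $z_0\in\Omega\cap\cc$. By (i), the Taylor series of $F_\emptyset$ at $(z_0,0)$ contains only even powers of $\beta$, and that of $F_1$ only odd powers. Near that point, we can therefore write $F_\emptyset=P(z,\beta^2)$ and $F_1=\beta Q(z,\beta^2)$, where $P,Q$ are convergent power series in three real variables. Thus, $f(z+q)=P(z,x_2^2+x_3^2)+q\,Q(z,x_2^2+x_3^2)$ is real analytic near $z_0$.

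(iv) We have $\bigcap_J\rr^3_J=\cc$ and $J\rr^3_J=\Span(J,Ji,1)=\rr+j\rr+k\rr$ for every $J$. Hence the stated conditions are necessary by~\eqref{eq:components} and sufficient by~\eqref{eq:stem}.
\end{proof}

This completes the proof of the theorem of~\cite{GS1}. The next remark shows that the uniqueness property we used is no stronger than the theorem itself.

\begin{remark}
For the sets $D$ of this section, Theorem~\ref{thm:representation} implies Lemma~\ref{lem:cauchy}. Indeed, let $w:D\to\rr$ be harmonic with $[w]=(0,0)$. Then $\phi:=(\partial-j\partial_\beta)w$ vanishes at $\beta=0$ and satisfies $(\debar+j\partial_\beta)\phi=0$. Setting $f(z+\beta j):=\phi(z,\beta)$, and $f:=0$ outside $\Omega_j$, thus defines a $(1,3)$-regular function. Formula~\eqref{eq:antipodal} with $I=j$ and $J=k$ gives $\phi=0$. Hence $w$ has zero gradient, and $w=0$.
\end{remark}


\section{Regularity in hypercomplex subspaces}\label{sec:general}

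We now turn to the general setting of~\cite[\S3]{GS1}. Let $A$ be a finite-dimensional alternative real $*$-algebra and let $(v_0=1,v_1,\ldots,v_n)$ be a hypercomplex basis of a subspace of $A$, declared orthonormal. We only need the relations $v_s^2=-1$ and $v_sv_t=-v_tv_s$ for distinct $s,t\geq1$. Let $L_v$ denote left multiplication by $v$. The alternative law $v(va)=v^2a$ and its polarization give, for $v,v'\in\Span(v_1,\ldots,v_n)$,
\begin{equation}\label{eq:clifford}
L_v^2=-\Vert v\Vert^2\,,\qquad L_vL_{v'}=-L_{v'}L_v\quad\text{if }v\perp v'\,.
\end{equation}

Fix $T=(t_0,\ldots,t_\tau)$ with $\tau\geq1$ and $0\leq t_0<\ldots<t_\tau=n$. The \emph{mirror} is $M:=\Span(v_0,\ldots,v_{t_0})$, with variable $\alpha=\sum_{s=0}^{t_0}x_sv_s$. The \emph{$T$-torus} $\torus$ consists of all $J=(J_1,\ldots,J_\tau)$ such that each $J_h$ is a unit vector in $V_h:=\Span(v_{t_{h-1}+1},\ldots,v_{t_h})$. Let $D\subseteq M\times\rr^\tau$ be a nonempty connected open set, preserved by each sign change $\beta_h\mapsto-\beta_h$, and set
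\[\Omega_D:=\{\alpha+\beta_1J_1+\ldots+\beta_\tau J_\tau:(\alpha,\beta)\in D,\ J\in\torus\}\,.\]
Every $T$-symmetric $T$-slice domain has this form. For $\tau\geq2$, so do some sets that avoid the mirror: take, for instance, $D=M\times(\rr^\tau\setminus\{0\})$.

\begin{definition}
A function $f:\Omega_D\to A$ is \emph{$T$-regular} if, for every $J\in\torus$, the function $u_J(\alpha,\beta):=f(\alpha+\beta_1J_1+\ldots+\beta_\tau J_\tau)$ is $\mathscr{C}^1$ on $D$ and
\begin{equation}\label{eq:TCR}
\sum_{s=0}^{t_0}L_{v_s}\partial_{x_s}u_J+\sum_{h=1}^\tau L_{J_h}\partial_{\beta_h}u_J=0\,.
\end{equation}
\end{definition}

In this section, $K=\{k_1<\ldots<k_p\}$ denotes a subset of $\{1,\ldots,\tau\}$. We set $L_{J,K}:=L_{J_{k_1}}\cdots L_{J_{k_p}}$, which is the identity if $K=\emptyset$ and is always invertible by~\eqref{eq:clifford}. A function has \emph{parity $K$} if it is odd in $\beta_h$ for $h\in K$ and even in $\beta_h$ for $h\notin K$. Every $u:D\to A$ decomposes uniquely as $u=\sum_Ku^K$ with $u^K$ of parity $K$, namely
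\[u^K(\alpha,\beta):=2^{-\tau}\sum_{\varepsilon\in\{\pm1\}^\tau}\Big(\prod_{h\in K}\varepsilon_h\Big)\,u(\alpha,\varepsilon_1\beta_1,\ldots,\varepsilon_\tau\beta_\tau)\,.\]

\begin{theorem}
Every $T$-regular function $f:\Omega_D\to A$ is strongly $T$-regular: there are unique functions $F_K:D\to A$ of parity $K$ such that $u_J=\sum_KL_{J,K}F_K$ for all $J\in\torus$. Moreover, each $F_K$ is harmonic.
\end{theorem}

\begin{proof}
Apply $\partial_{x_0}-\sum_{s=1}^{t_0}L_{v_s}\partial_{x_s}-\sum_hL_{J_h}\partial_{\beta_h}$ to~\eqref{eq:TCR}. By~\eqref{eq:clifford} and Theorem~\ref{thm:weyl}, each $u_J$ is harmonic. Comparing parities, the only possible choice for $F_K$ is the harmonic function
\[F_{J,K}:=L_{J,K}^{-1}\,u_J^K\,,\]
and it suffices to prove that this function is independent of $J$. We fix $h$ and let only $J_h$ vary.

Being connected and symmetric, $D$ meets the hyperplane $\beta_h=0$, on which we take Cauchy data. The restriction $g$ of $u_J$ to this hyperplane is independent of $J_h$, and so is
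\[G:=\sum_{s=0}^{t_0}L_{v_s}\partial_{x_s}g+\sum_{\ell\neq h}L_{J_\ell}\partial_{\beta_\ell}g\,.\]
Equation~\eqref{eq:TCR} gives $[u_J]=(g,L_{J_h}G)$. Set $K':=K\setminus\{h\}$. If $h\in K$, then $L_{J,K}=\pm L_{J_h}L_{J,K'}$ by~\eqref{eq:clifford}, with a sign that depends only on $h$ and $K$. Taking the parity components of $g$ and $G$ in the remaining variables, we obtain
\[[F_{J,K}]=\begin{cases}
\big(L_{J,K'}^{-1}\,g^{K'},\ 0\big)&\text{if }h\notin K\,,\\[2pt]
\big(0,\ \pm L_{J,K'}^{-1}\,G^{K'}\big)&\text{if }h\in K\,.
\end{cases}\]
Neither expression involves $J_h$. By Lemma~\ref{lem:cauchy}, $F_{J,K}$ is independent of $J_h$. Since $h$ is arbitrary, it is independent of $J$.
\end{proof}


\end{document}
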